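\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Modified Curvatures on Manifolds with Boundary: a Short Proof of the Gradient Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By using a semilinear heat equation on compact domains, a short proof is given for F.-Y.~Wang's characterization of modified curvature bounds through gradient estimates of the Neumann semigroup. The manifold may be non-compact, the boundary non-convex, and the drift non-symmetric. The proof needs no coupling, conformal change of metric, or a priori bound on the gradient of the semigroup.
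\end{abstract}

\section{Introduction}

On a manifold without boundary, a lower bound on the Bakry-Emery curvature \cite{BE} amounts to a gradient estimate for the diffusion semigroup. When there is a boundary, its second fundamental form enters the estimate through the local time of the reflecting process, see \cite{Hsu,W10}. Wang \cite{W14} showed that the local time can be traded for a weight function which modifies the curvature tensor, and that the resulting estimate characterizes lower bounds of the modified tensor. In the non-compact case, the proofs in \cite{W14,CTT} first establish that the gradient of the semigroup is bounded, and this is their hardest part. We aim to obtain the sharp estimate directly from the Bochner formula, without this step.

Let $M$ be a connected complete Riemannian manifold of dimension $d$, with smooth boundary $\partial M$ and inward unit normal $N$. Put $\II(a,b)=-\la\nabla_aN,b\ra$ for $a,b\in T\partial M$. Given a $C^1$-vector field $Z$, the reflecting diffusion generated by $L=\Delta+Z$ solves
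\begin{equation}\label{SDE}
\dd X_t=\sqrt2\,u_t\circ\dd B_t+Z(X_t)\,\dd t+N(X_t)\,\dd l_t,
\end{equation}
where $B_t$ is a Brownian motion on $\R^d$, $u_t$ is the horizontal lift of $X_t$, and $l_t$ is the local time on $\partial M$. As in \cite{W14}, $X_t$ is assumed to be non-explosive, and $P_tf(x)=\E^xf(X_t)$. By local parabolic regularity, $P_tf\in C^1(M)$ for $t>0$ and $f\in C_b(M)$.

For a strictly positive $C^2$-function $\phi$, set
$$\Ric_Z^\phi=\Ric-\nabla Z-(\phi L\phi^{-1})\la\cdot,\cdot\ra,\qquad L^\phi=L-2\nabla\log\phi,$$
and let $X_t^\phi$ be the reflecting diffusion generated by $L^\phi$. The tensor $\Ric_Z^\phi$ is denoted by $\Ric_Z^{\phi,1}$ in \cite{W14}. Lower bounds on tensors are meant in the sense of quadratic forms, and $C_b^1(M)$ consists of the bounded $C^1$-functions with bounded gradient.

\begin{thm}\label{T}
Let $\phi\in C^2(M)\cap C_b^1(M)$ satisfy $\phi\ge1$ and $\II\ge-N\log\phi$, and let $K\in C_b(M)$. The following are equivalent:
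\begin{enumerate}
\item[$(1)$] $\Ric_Z^\phi\ge K$.
\item[$(2)$] For all $f\in C_b^1(M)$, $t\ge0$ and $x\in M$,
\begin{multline*}
(\phi|\nabla P_tf|)(x)\le\E^x\Big\{(\phi|\nabla f|)(X_t)\exp\Big[-\sqrt2\int_0^t\la u_s^{-1}\nabla\log\phi(X_s),\dd B_s\ra\\
-\int_0^t(K+|\nabla\log\phi|^2)(X_s)\,\dd s\Big]\Big\}.
\end{multline*}
\item[$(3)$] For all $f\in C_b^1(M)$, $t\ge0$ and $x\in M$,
$$(\phi|\nabla P_tf|)(x)\le\E^x\Big\{(\phi|\nabla f|)(X_t^\phi)\,\e^{-\int_0^tK(X_s^\phi)\dd s}\Big\}.$$
\end{enumerate}
\end{thm}

\paragraph{Remark.} (a) This contains \cite[Theorem 1.1]{W14}, where one also assumes $\phi\in C_b^2(M)$ and a growth condition {\bf (A)} on $Z$. That {\bf (A)} can be dropped was shown by Cheng, Thalmaier and Thompson \cite[Theorem 2.2 and Remark 2.3]{CTT}. The 2011 arXiv text of \cite{W14} further lists $N\phi=0$, which would force $\partial M$ to be convex; like \cite{CTT}, we do not impose it. Our contribution is the proof.

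(b) Both \cite{W14} and \cite{CTT} rely on the non-compact version of Hsu's estimate \cite{Hsu,W10}. It rests on a matrix-valued multiplicative functional, constructed as a singular limit, and it presupposes that $|\nabla P_\cdot f|$ is bounded on $[0,t]\times M$. To verify this, the boundary is made convex by a conformal change of metric. Then two diffusions are coupled, which involves the conformal Ricci tensor, the index lemma and the cut locus. The recent work \cite{CL} on unbounded curvature also uses Hsu's functional and the conformal change. None of these tools is needed below, nor is any estimate on local times or exit times.

(c) Our idea is to cut off the heat equation by a nonlinear absorption term $F(x,v)$, built from a cut-off function $h$. It vanishes where $h=1$, it beats any negative curvature where $h=0$, and it satisfies $|\nabla_xF|\le2|\nabla h|\,\partial_vF$ however strong the absorption is. So the cut-off costs an error of size $\|\nabla h\|_\infty$, and neither $Lh$ nor $Nh$ has to be controlled. The closest predecessor known to us is the perpetual cutoff method of M\"unch and Wojciechowski \cite{MW}, who prove Lipschitz estimates on infinite graphs by keeping the heat flow below a cut-off function. Our equation is a two-sided version of this constraint, smoothed by the usual penalization for obstacle problems \cite{BL}. Estimating a weighted gradient through a differential inequality is the classical Bernstein method.

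\medskip

We prove Theorem \ref{T} in Section 2. The main step is Proposition \ref{P}. The equivalence of (2) and (3) is the Girsanov argument of \cite{W14}, and the passage from (3) to (1) is an integrated form of the small-time argument given there.

\section{Proof of Theorem \ref{T}}

Besides the Bochner and It\^o formulas, we use three classical facts, none of which involves curvature. The last two belong to the Schauder theory of parabolic equations, see \cite[Chapters IV and V]{LSU}.

\begin{enumerate}
\item[{\bf (G)}] Let $X$ be a non-explosive solution of \eqref{SDE} for some $C^1$-drift $Z$, let $W$ be a bounded $C^1$-vector field, and put
$$R=\exp\Big[\frac1{\sqrt2}\int_0^t\la u_s^{-1}W(X_s),\dd B_s\ra-\frac14\int_0^t|W|^2(X_s)\,\dd s\Big].$$
By the Girsanov theorem, under $R\,\dd\PP$ the process $(X_s)_{s\le t}$ is the reflecting diffusion with drift $Z+W$, which is therefore non-explosive. Moreover, $\E(R-1)^2\le\e^{t\|W\|_\infty^2/2}-1$.

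\item[{\bf (E)}] On a compact manifold $D$ with boundary, let $Z$, $f$ and $F:D\times\R\to\R$ be smooth, with $Nf=0$ and $\partial_rF(x,r)$ bounded. Then
\begin{equation}\label{PDE}
\partial_tv=Lv-F(\cdot,v),\qquad Nv=0,\qquad v(0,\cdot)=f
\end{equation}
has a solution $v\in C^{1,2}([0,\infty)\times D)$ which is smooth for $t>0$.

\item[{\bf (S)}] Let $U\subset M$ be open, possibly meeting $\partial M$. Let $v_n$ be uniformly bounded classical solutions of $\partial_tv_n=(\Delta+Z_n)v_n$, $Nv_n=0$ on $(0,\infty)\times U$, with $Z_n$ bounded in $C^1_{\rm loc}(U)$. Then, for each $t>0$, the sequence $v_n(t,\cdot)$ is bounded in $C^2_{\rm loc}(U)$.
\end{enumerate}

\subsection{From (1) to (3)}

We first record the Bochner formula for $\phi|\nabla v|$. We then prove the estimate on a compact manifold where the curvature bound holds only in part, and finally exhaust $M$ by such manifolds.

\begin{lem}\label{L1}
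Let $v$ be smooth and $w=\phi|\nabla v|$. At points where $\nabla v\ne0$, with $\xi=\nabla v/|\nabla v|$,
\begin{equation}\label{B}
L^\phi w\ge\phi\la\nabla Lv,\xi\ra+\Ric_Z^\phi(\xi,\xi)\,w,
\end{equation}
and equality holds wherever $\Hess_v=0$. If $Nv=0$ and $\II\ge-N\log\phi$ on the boundary, then $Nw\ge0$ at the boundary points where $\nabla v\neq0$.
\end{lem}

\begin{proof}
Since $\nabla|\nabla v|=\Hess_v(\xi,\cdot)$, the Bochner formula reads
$$L|\nabla v|=\la\nabla Lv,\xi\ra+(\Ric-\nabla Z)(\xi,\xi)|\nabla v|+\frac{\|\Hess_v\|_{HS}^2-|\Hess_v(\xi,\cdot)|^2}{|\nabla v|},$$
where the last term is non-negative. By the product rule, $L^\phi(\phi g)=\phi\{Lg-(\phi L\phi^{-1})g\}$. Taking $g=|\nabla v|$ gives the first assertion.

If $Nv=0$, then $\xi$ is tangent to the boundary. Differentiating $\la N,\nabla v\ra=0$ along $\xi$ gives $\Hess_v(\xi,N)=\II(\xi,\xi)|\nabla v|$. Hence $Nw=\{\II(\xi,\xi)+N\log\phi\}w\ge0$.
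\end{proof}

\begin{prp}\label{P}
Let $D$ be a compact Riemannian manifold with boundary and let $Z$ be smooth. Let $0<\phi\in C^2(D)$, $K\in C(D)$ and $h\in C^\infty(D;[0,1])$ satisfy
$$\II\ge-N\log\phi\ \text{ on }\partial D,\qquad\Ric_Z^\phi\ge K\ \text{ on }\{h>0\}.$$
Then, for any $f\in C^\infty(D)$ with $|f|\le1$ and $Nf=0$, there is $v\in C^{1,2}([0,\infty)\times D)$ such that $|v|\le1$, $v(0,\cdot)=f$, $Nv=0$, $\partial_tv=Lv$ on $\{h=1\}$, and for all $t\ge0$, $x\in D$,
\begin{equation}\label{key}
\phi(x)|\nabla v(t,x)|\le\E^x\Big\{(\phi|\nabla f|)(X_t^\phi)\,\e^{-\int_0^tK(X_s^\phi)\dd s}\Big\}+2\|\phi\nabla h\|_\infty\e^{t\|K\|_\infty}.
\end{equation}
\end{prp}

\begin{proof}
(a) By compactness, $\Ric_Z^\phi\ge K-\lambda$ on $D$ for some constant $\lambda\ge0$. Take a smooth non-decreasing $\beta:\R\to\R$ with $\beta=0$ on $(-\infty,0]$ and $\beta'=1$ on $[1,\infty)$, and define
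$$F(x,r)=\lambda\big\{\beta(1-2h(x)+r)-\beta(1-2h(x)-r)\big\}.$$
Writing $\beta'_\pm=\beta'(1-2h\pm r)\ge0$, we have $\partial_rF=\lambda(\beta'_++\beta'_-)$ and $\nabla_xF=-2\lambda(\beta'_+-\beta'_-)\nabla h$. Thus
\begin{equation}\label{F}
\partial_rF\ge0,\qquad|\nabla_xF|\le2|\nabla h|\,\partial_rF,\qquad\partial_rF\ge\lambda\ \text{ on }\{h=0\}.
\end{equation}
Let $v$ solve \eqref{PDE}. Since $rF(x,r)\ge0$, the maximum principle gives $|v|\le1$. Consequently, $F(\cdot,v)=0$ on $\{h=1\}$.

(b) Let $w=\phi|\nabla v|$ and $\varepsilon>2\|\phi\nabla h\|_\infty$. Where $t>0$ and $w>0$,
$$\partial_tw=\phi\la\nabla Lv,\xi\ra-(\partial_rF)\,w-\phi\la\nabla_xF,\xi\ra,$$
so that \eqref{B} and \eqref{F} yield
$$(\partial_t-L^\phi)w\le-\Ric_Z^\phi(\xi,\xi)\,w-(\partial_rF)\,(w-2\phi|\nabla h|).$$
Suppose that $w\ge\varepsilon$. If $h>0$, the right-hand side is at most $-Kw$. If $h=0$, then $\nabla h=0$, and it is at most $-(K-\lambda)w-\lambda w=-Kw$. Together with Lemma \ref{L1}, this shows that
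\begin{equation}\label{sub}
(\partial_t-L^\phi+K)w\le0\quad\text{and}\quad Nw\ge0\qquad\text{on }\{t>0,\ w\ge\varepsilon\}.
\end{equation}

(c) Fix $(t,x)$, and let $\sigma$ be the first time $s\in[0,t]$ at which $w(t-s,X_s^\phi)\le\varepsilon$, with $\sigma=t$ if there is none. The function $w$ is continuous on $[0,t]\times D$, and it is $C^{1,2}$ near the set in \eqref{sub}. By the It\^o formula and \eqref{sub}, the process $w(t-s,X_s^\phi)\,\e^{-\int_0^sK(X_r^\phi)\dd r}$ stopped at $\sigma$ is a bounded submartingale. Hence
$$w(t,x)\le\E^x\Big\{w(t-\sigma,X_\sigma^\phi)\,\e^{-\int_0^\sigma K(X_s^\phi)\dd s}\Big\}.$$
Here $w(t-\sigma,X_\sigma^\phi)$ equals $(\phi|\nabla f|)(X_t^\phi)$ if $\sigma=t$, and is at most $\varepsilon$ if $\sigma<t$. Letting $\varepsilon\downarrow2\|\phi\nabla h\|_\infty$ proves \eqref{key}.
\end{proof}

The next lemma supplies the data for Proposition \ref{P}. Let $M_n$ be the open ball of radius $n$ about a fixed point of $M$.

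\begin{lem}\label{L2}
In the setting of Theorem $\ref{T}$, assume $(1)$ and let $f\in C_b^1(M)$. For each $n\ge1$ there is $h_n\in C_0^\infty(M;[0,1])$ with $h_n=1$ on $M_n$ and $|\nabla h_n|\le1/n$. There are also a compact neighbourhood $D_n$ of $\operatorname{supp}h_n$ in $M$ with smooth boundary and, on $D_n$,
\begin{enumerate}
\item[\rm(i)] a smooth vector field $Z_n$ with $\|Z_n-Z\|_{C^1}\le1/n$ and $\Ric_{Z_n}^\phi\ge K-1/n$;
\item[\rm(ii)] a $C^2$-function $\phi_n$ with $\phi\le\phi_n\le5\phi$, $\phi_n=\phi$ on $\{h_n>0\}$, and $\II\ge-N\log\phi_n$ on $\partial D_n$;
\item[\rm(iii)] a smooth function $f_n$ with $|f_n-f|\le1/n$, $|\nabla f_n|\le|\nabla f|+1/n$, and $Nf_n=0$ on $\partial D_n$.
\end{enumerate}
\end{lem}

\begin{proof}
By completeness, the distance to the fixed point is a proper Lipschitz function. Mollifying it in charts gives a smooth proper function $\varrho\ge0$ with $|\nabla\varrho|\le2$. Take for $h_n$ a slowly decreasing function of $\varrho$. Take for $D_n$ the set $\{\varrho\le a\}$, for a large regular value $a$ of $\varrho$ and $\varrho|_{\partial M}$, with its corners rounded off. Any smooth $Z_n$ close enough to $Z$ in $C^1(D_n)$ satisfies (i).

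Let $b\ge0$ be a smooth function on $D_n$ with $|\nabla b|\le1$, equal to the distance to $\partial D_n$ near $\partial D_n$. Let $\chi\in C^\infty(D_n;[0,1])$ vanish on $\operatorname{supp}h_n$ and equal $1$ outside the interior $U$ of $D_n$ relative to $M$. Let $g$ be smooth with $\|g-f\|_{C^1(D_n)}\le1/(2n)$. For a large constant $c$, put
$$\phi_n=\phi\,\e^{\chi\arctan(cb)},\qquad f_n=g-c^{-1}\arctan(cb)\la\nabla b,\nabla g\ra.$$
On $\partial D_n$ we have $N\log\phi_n=N\log\phi+c\chi$. So $\II\ge-N\log\phi_n$ holds on $\partial D_n\cap U=\partial M\cap U$ by hypothesis, and on the rest of $\partial D_n$ once $c$ is large. As $\e^{\pi/2}<5$, this proves (ii). Next,
$$\nabla f_n=\Big(\nabla g-\frac{\la\nabla b,\nabla g\ra}{1+c^2b^2}\nabla b\Big)-c^{-1}\arctan(cb)\,\nabla\la\nabla b,\nabla g\ra.$$
The first term has length at most $|\nabla g|$ and is tangential on $\partial D_n$. The second vanishes on $\partial D_n$ and is $O(1/c)$. So (iii) holds for large $c$.
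\end{proof}

\begin{proof}[Proof of (1) implying (3)]
Fix $t>0$ and $x\in M$. By scaling we may assume $|f|\le1/2$. Below, $n\ge2$ is so large that $x\in M_n$, and $C$ denotes constants independent of $n$. Since $\nabla\log\phi$ is bounded, $X^\phi$ is non-explosive by {\bf (G)}. So the exit times $\tau_n$ and $\tau_n^\phi$ of $X$ and $X^\phi$ from $M_n$ tend to $\infty$ almost surely.

(a) Apply Proposition \ref{P} to $(D_n,Z_n,\phi_n,K-1/n,h_n,f_n)$ and call the resulting function $v_n$. Let $Y$ be the reflecting diffusion on $D_n$ generated by $\Delta+Z_n-2\nabla\log\phi_n$. As $\phi_n\ge1$ and $\phi_n|\nabla f_n|\le C$, estimate \eqref{key} gives $|\nabla v_n|\le C$ on $[0,t]\times D_n$, and
$$\phi(x)|\nabla v_n(t,x)|\le\E^x\Big\{(\phi_n|\nabla f_n|)(Y_t)\,\e^{-\int_0^tK(Y_s)\dd s}\Big\}+\frac Cn.$$
Until it leaves $M_n$, the process $Y$ has the law of the reflecting diffusion on $M$ generated by $L^\phi+W_n$, where $W_n=h_n(Z_n-Z)$. Let $R_n$ be the density in {\bf (G)} for $X^\phi$ and $W_n$. Then (ii) and (iii) imply
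\begin{equation}\label{lim}
\phi(x)|\nabla v_n(t,x)|\le\E^x\Big\{R_n\Big[(\phi|\nabla f|)(X_t^\phi)\,\e^{-\int_0^tK(X_s^\phi)\dd s}+C1_{\{\tau_n^\phi\le t\}}\Big]\Big\}+\frac Cn.
\end{equation}
Since $|W_n|\le1/n$, we have $R_n\to1$ in $L^2$. Hence the right-hand side of \eqref{lim} tends to that of (3).

(b) On $M_n$ we have $\partial_tv_n=(\Delta+Z_n)v_n$ and $Nv_n=0$. For $y\in M_n$, the It\^o formula along $X$ gives
$$v_n(t,y)=\E^y\Big\{v_n(t-t\wedge\tau_n,X_{t\wedge\tau_n})+\int_0^{t\wedge\tau_n}\la Z_n-Z,\nabla v_n\ra(t-s,X_s)\,\dd s\Big\}.$$
Therefore $|v_n(t,y)-P_tf(y)|\le2\PP^y(\tau_n\le t)+C/n\to0$. By {\bf (S)} and the Arzel\`a--Ascoli theorem, this convergence holds in $C^1_{\rm loc}(M)$. So the left-hand side of \eqref{lim} tends to that of (3).
\end{proof}

\subsection{Equivalence of (2) and (3)}

Take $W=-2\nabla\log\phi$ in {\bf (G)}. The exponential in (2) is then $R\,\e^{-\int_0^tK(X_s)\dd s}$, and under $R\,\dd\PP$ the process $X$ has the law of $X^\phi$. So the right-hand sides of (2) and (3) are equal.

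\subsection{From (3) to (1)}

We integrate (3) along a short curve before differentiating in time, so that no expansion of $\nabla P_tf$ is needed.

By continuity, it suffices to prove $\Ric_Z^\phi(\xi,\xi)\ge K(x)$ for $x\notin\partial M$ and a unit vector $\xi\in T_xM$. Take $f\in C_0^\infty(M\setminus\partial M)$ with $\nabla f(x)=\xi$ and $\Hess_f(x)=0$. Since $\phi|\nabla f|$ is $C^2$ near $x$, a partition of unity gives $g\in C_0^2(M\setminus\partial M)$ such that $g\ge\phi|\nabla f|$ on $M$, with equality near $x$. Put
$$Q_tg(y)=\E^y\Big\{g(X_t^\phi)\,\e^{-\int_0^tK(X_s^\phi)\dd s}\Big\}.$$
By the It\^o formula, $(P_tf-f)/t\to Lf$ and $(Q_tg-g)/t\to(L^\phi-K)g$ as $t\downarrow0$, pointwise and boundedly.

Let $\gamma$ be the integral curve of $\nabla f/|\nabla f|$ starting at $x$. For small $\delta>0$, (3) implies
$$P_tf(\gamma_\delta)-P_tf(x)\le\int_0^\delta(\phi^{-1}Q_tg)(\gamma_r)\,\dd r,\qquad t\ge0,$$
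and equality holds at $t=0$. Comparing the derivatives at $t=0$, we obtain
$$Lf(\gamma_\delta)-Lf(x)\le\int_0^\delta\{\phi^{-1}(L^\phi-K)g\}(\gamma_r)\,\dd r.$$
Dividing by $\delta$ and letting $\delta\downarrow0$ gives
$$\phi\la\nabla Lf,\xi\ra\le(L^\phi-K)(\phi|\nabla f|)\quad\text{at }x.$$
As $\Hess_f(x)=0$, equality holds in \eqref{B} at $x$. So the last inequality is exactly $\Ric_Z^\phi(\xi,\xi)\ge K(x)$. This completes the proof of Theorem \ref{T}.\qed

\end{document}
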